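\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\lt}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title{Regularity and flatness of Frobenius for non-noetherian rings}
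\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that regularity, in the homological sense of Quillen, descends along flat morphisms of arbitrary local rings of positive residue characteristic. This removes the noetherian hypothesis from one implication in Kunz's theorem and in its $p$-adic analogue. We show that the other implication fails, by constructing a Cartier smooth normal domain whose Frobenius has infinite flat dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$. By a theorem of Kunz \cite{Kun69}, a noetherian $\F_p$-algebra is regular exactly when its Frobenius is flat, or equivalently when it has a faithfully flat perfect algebra. Bhatt--Iyengar--Ma \cite{BIM19} proved the $p$-adic analogue: a noetherian ring with $p$ in its Jacobson radical is regular exactly when it has a faithfully flat perfectoid algebra. The rings that occur in $p$-adic geometry are seldom noetherian, and we ask here what remains of these two equivalences for arbitrary rings. We use the following notion of regularity, which in Quillen's terminology \cite{Qui70} says that the maximal ideal is quasi-regular.

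\begin{definition}[Regularity]\label{defreg}
A local ring $(A,\m,k)$ is \emph{regular} if the canonical morphism of graded $k$-algebras
$$\Lambda^\ast_k(\m/\m^2)\longrightarrow \Tor^A_\ast(k,k)$$
is an isomorphism.
\end{definition}

For noetherian rings this is the usual notion. Perfect local rings are regular, so one half of Kunz's theorem is a descent statement for regularity. The classical proof of flat descent goes through finiteness of global dimension, which says little in general: the residue field of a regular local ring may have infinite flat dimension, even when $\m/\m^2=0$. In positive residue characteristic, descent nevertheless holds with no finiteness assumption.

\begin{theoremintro}[Flat descent of regularity, see Theorem~\ref{descent}]\label{A}
Let $A\to B$ be a local morphism of local rings of residue characteristic $p$, and let $k$ be the residue field of $A$. Assume that $\Tor_i^A(k,B)=0$ for $i\gg0$, as is the case if $B$ is flat over $A$. If $B$ is regular, then so is $A$.
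\end{theoremintro}

The proof has two steps. The first uses divided powers to exclude generators of even degree from $\Tor^A_\ast(k,k)$. This way of exploiting bounded homology comes from the noetherian theory of Gulliksen and Avramov \cite{GL69,Avr75}. The second step excludes generators of odd degree at least $3$. For a noetherian ring it is unnecessary, because regularity is detected in degree~$2$. In general we use the derived completion of $A$ along $A\to k$, and this is where the residue characteristic enters.

The closest earlier work is that of Alvite--Barral--Majadas \cite{ABM22}. They study a notion of formal regularity for non-noetherian local rings, which is a condition on the second Andr\'e--Quillen homology, and prove descent theorems for it that extend \cite{BIM19}. Theorem~\ref{A} concerns the Andr\'e--Quillen homology in all degrees. It has the following consequence, which for noetherian $A$ is due to Kunz and Bhatt--Iyengar--Ma.

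\begin{theoremintro}[see Theorem~\ref{kunz}]\label{B}
Let $A$ be a ring which has a $p$-completely faithfully flat perfectoid algebra, for instance an $\F_p$-algebra with flat Frobenius. Then the local ring of $A$ at every prime ideal containing $p$ is regular.
\end{theoremintro}

For a converse one has to strengthen Definition~\ref{defreg}, since there are non-reduced $\F_p$-algebras with trivial cotangent complex \cite{Bha13}. The standard strengthening is that of Kelly--Morrow \cite{KM21}. An $\F_p$-algebra $A$ is \emph{Cartier smooth} if $\LL_{A/\F_p}$ is a flat $A$-module in degree $0$ and the inverse Cartier maps $\Omega^i_A\to H^i(\Omega^\bullet_A)$ are bijective. Its counterpart in mixed characteristic is the $F$-smoothness of Bhatt--Mathew, which for $p$-complete noetherian rings is equivalent to regularity \cite[Theorem~4.15]{BM22}. The usual examples of Cartier smooth algebras are regular noetherian rings, perfect rings and valuation rings (the last by a theorem of Gabber \cite[Appendix]{KST21}), and all of these have flat Frobenius. We show that the converse is false even for these notions.

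\begin{theoremintro}[see Theorems~\ref{cartier}, \ref{nonflat} and \ref{mixed}]\label{C}
There is a countable commutative monoid $M$ with the following properties.
\begin{enumerate}
\item The ring $\F_p[M]$ is a Cartier smooth normal domain, and its Frobenius has infinite flat dimension.
\item Let $O$ be $\Z_p$ or a nonzero $p$-torsionfree perfectoid ring. Then $O[M]$ is $F$-smooth, and has no $p$-completely faithfully flat perfectoid algebra.
\end{enumerate}
\end{theoremintro}

The ring $\F_p[M]$ is a filtered union of Veronese rings in more and more variables. The transition maps make the singularity at the vertex invisible to differential forms, but not to Frobenius.

Two questions are left open. We do not know whether Theorem~\ref{A} holds in residue characteristic~$0$. We also do not know whether flatness of Frobenius implies Cartier smoothness: Theorem~\ref{B} controls the cotangent complex only at the residue fields.

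\subsection*{Outline.}

Section~\ref{secdescent} contains the proofs of Theorems~\ref{A} and~\ref{B}. The main point is a criterion for regularity in terms of divided powers (Proposition~\ref{criterion}). Section~\ref{secexample} is independent of it, and contains the construction of $M$ and the proof of Theorem~\ref{C}.

\subsection*{Notation.}

Rings are commutative, and complexes other than de Rham and cobar complexes are indexed homologically. We write $\LL$ for the cotangent complex. For an $\F_p$-algebra $A$, we write $\phi$ for the Frobenius, $\phi_\ast$ for restriction of scalars along it, and $L\phi^\ast$ for derived extension of scalars. An $A$-algebra $B$ is $p$-completely (faithfully) flat if $B\lt_AA/p$ is a (faithfully) flat $A/p$-module in degree~$0$. Perfectoid rings are those of \cite[Definition~3.5]{BMS18}. The perfectoid $\F_p$-algebras are the perfect ones.

\section{Flat descent of regularity}\label{secdescent}

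In this section we prove Theorems~\ref{A} and~\ref{B} (Theorems~\ref{descent} and~\ref{kunz}).

\subsection{Regular local rings}

By \cite[Theorem~6.13]{Qui70}, a local ring $(A,\m,k)$ is regular if and only if $\LL_{k/A}$ is concentrated in degree $1$.

\begin{examples}\label{examples}
\begin{enumerate}
\item Let $A$ be a local $\F_p$-algebra. The complex $\LL_{k/\F_p}$ is in degree $0$. By the transitivity sequence, $A$ is therefore regular if and only if $\LL_{A/\F_p}\lt_Ak$ is in degree $0$. In particular, the local rings of a Cartier smooth algebra are regular.
\item Let $B$ be a perfectoid ring, and $\mathfrak q$ a prime ideal containing $p$. Its residue field $\kappa$ is perfect, so $\LL_{\kappa/B}\lt_\Z\F_p=0$ by \cite[Lemma~3.14]{BMS18}. As $\LL_{\kappa/B}$ is a complex of $\kappa$-vector spaces, it is zero. Hence $B_{\mathfrak q}$ is regular.
\end{enumerate}
\end{examples}

The next lemma replaces the existence of a regular system of parameters. The module $F$ is obtained by the telescope construction that is commonly used for idempotent ideals.

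\begin{lemma}\label{koszul}
Let $(B,\n,k')$ be a regular local ring. There are a flat $B$-module $F$ and a linear map $F\to\n$ whose Koszul complex is a resolution of $k'$.
\end{lemma}

\begin{proof}
Let $G'$ be the free module on lifts of a basis of $\n/\n^2$, and $G''$ the free module on a set of generators of $\n^2$. The evident map $G:=G'\oplus G''\to\n$ is surjective, and maps $\n G$ onto $\n^2$. So $G$ has an endomorphism $u$, compatible with the map to $\n$, which is the identity on $G'$ and sends $G''$ into $\n G$. Put
$$F:=\colim(G\xrightarrow{u}G\xrightarrow{u}\cdots).$$
Then $F$ is flat, the map $F\to\n$ is surjective, and $F\otimes_Bk'\to\n/\n^2$ is bijective.

Let $K=\Lambda^\ast F$ be the Koszul complex. It is a differential graded algebra with flat terms and $H_0(K)=k'$, so all its homology groups are $k'$-vector spaces. The morphism of algebras $K\lt_Bk'\to k'\lt_Bk'$ induces on homology the map of Definition~\ref{defreg}, and is thus a quasi-isomorphism. The cone $C$ of $K\to k'$ therefore satisfies $C\lt_Bk'=0$. A lowest nonzero homology group $H$ of $C$ would be a $k'$-vector space with $H\otimes_Bk'=0$, which is absurd. So $C$ is acyclic.
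\end{proof}

\subsection{Review of divided powers}\label{subsecgamma}

We refer to \cite[Chapter~1]{GL69} and \cite[Section~6]{Avr98} for the following material. A \emph{$\Gamma$-algebra} is a strictly graded-commutative algebra with divided powers $\gamma_r(z)$ on its elements of positive even degree. A free $\Gamma$-algebra is the tensor product of an exterior algebra on generators of odd degree and a divided power algebra on generators of positive even degree. In a differential graded $\Gamma$-algebra one has $\partial\gamma_r(z)=\gamma_{r-1}(z)\,\partial z$.

Let $(A,\m,k)$ be a local ring. Adjoining variables, possibly infinitely many in each degree, produces a \emph{Tate resolution} $X\to k$. This is a resolution by a differential graded $\Gamma$-algebra which is free as a $\Gamma$-algebra over $A$.

For every $A$-algebra $S$, the divided powers of $X\otimes_AS$ pass to its homology $\Tor^A_\ast(k,S)$. Indeed, if $x\in X$ has odd degree at least $3$ and $r\geq1$, then $\gamma_r(\partial x)$ is a cycle of positive degree in $X$, hence a boundary. By the formula for the divided powers of a sum, the divided powers of any boundary of $X\otimes_AS$ are then boundaries. A local morphism of local rings lifts to a morphism of Tate resolutions, so these operations on $\Tor$ are natural in $A$ and $S$.

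\begin{lemma}\label{free}
For every local ring $(A,\m,k)$, the $\Gamma$-algebra $T=\Tor^A_\ast(k,k)$ is free over $k$.
\end{lemma}

\begin{proof}
If $A$ is noetherian, this is the theorem of Gulliksen and Schoeller \cite[Theorem~6.3.5]{Avr98}. In general, write $A$ as a filtered colimit of noetherian local rings $(A_i,k_i)$ along local morphisms. Then $T$ is the colimit of the $\Gamma$-algebras $T^{(i)}=\Tor^{A_i}_\ast(k_i,k)$, which are free over $k$ and finite-dimensional in each degree.

For a connected $\Gamma$-algebra over $k$, let $Q(-)$ be its part of positive degree modulo the span of the products and of the divided powers $\gamma_r$ with $r\geq2$. Homogeneous lifts of a basis of $Q(-)$ generate the $\Gamma$-algebra. In $T^{(i)}$ they generate it freely, by counting dimensions. Now choose homogeneous lifts of a basis of $Q(T)$. A relation among finitely many of them would already hold among some preimages in one of the $T^{(i)}$. These preimages are linearly independent in $Q(T^{(i)})$, so they belong to a system of free generators, and the relation is trivial.
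\end{proof}

\subsection{A criterion for regularity in residue characteristic $p$}

For a connected graded Hopf algebra $T$ over a field $k$, let $H^{s,t}(T)$ be the cohomology of its cobar complex, where $s$ is the cohomological degree and $t$ the internal degree. The first assertion below is the Samelson--Leray theorem. We include the proof, because our algebras need not have finite type.

\begin{lemma}\label{samelson}
Assume that $T$, as an algebra, is exterior on generators of odd degree. Then $T=\Lambda^\ast(V)$ for a graded vector space $V$ of primitive elements of odd degree. Moreover $H^{\ast,\ast}(T)$ is the polynomial ring $\Sym(V)$, with $V_m$ in bidegree $(1,m)$.
\end{lemma}

\begin{proof}
Suppose first that the generators are primitive. If they are finite in number, then the dual of $T$ is an exterior algebra, and $H^{\ast,\ast}(T)$ is its Ext-algebra $\Sym(V)$. The same formula follows for arbitrary $V$ by taking a filtered colimit.

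We now make the generators primitive, by induction on their degree $m$. Suppose that those of degree $<m$ are primitive, and let $T'$ be the Hopf subalgebra they generate. If $v$ is a generator of degree $m$, its reduced coproduct $\overline\Delta(v)$ is a cocycle of bidegree $(2,m)$ in the cobar complex of $T'$. Since $m$ is odd, the first paragraph gives $H^{2,m}(T')=0$. So $\overline\Delta(v)=\overline\Delta(w)$ for some $w\in T'$ of degree $m$, and we replace $v$ by $v-w$.
\end{proof}

\begin{proposition}\label{criterion}
Let $(A,\m,k)$ be a local ring of residue characteristic $p$. Assume that every element $\alpha\in\Tor_\ast^A(k,k)$ of positive even degree satisfies $\gamma_r(\alpha)=0$ for some $r\geq1$. Then $A$ is regular.
\end{proposition}

\begin{proof}
By Lemma~\ref{free}, $T=\Tor^A_\ast(k,k)$ is a free $\Gamma$-algebra. No divided power of a free generator of even degree vanishes, so $T$ is exterior on generators of odd degree. As $T_1=\m/\m^2$, we have to show that all the generators have degree $1$.

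Let $C^\bullet$ be the cosimplicial animated ring with terms
$$C^s=k\lt_A\cdots\lt_Ak\qquad(s+1\text{ factors}).$$
Since $A\to k$ is surjective, the two $k$-module structures on $\pi_\ast C^1=T$ agree. The K\"unneth formula gives $\pi_\ast C^s=T^{\otimes_ks}$. The cosimplicial structure thus makes $T$ a connected graded Hopf algebra over $k$, with cobar construction $\pi_\ast C^\bullet$. Write $T=\Lambda^\ast(V)$ as in Lemma~\ref{samelson}.

Let $E=\Tot(C^\bullet)$, computed in the derived category of $\Z$. It has the complete multiplicative filtration $\Fil^tE=\Tot(\tau_{\geq t}C^\bullet)$, $t\geq0$, for which
$$\pi_n\gr^tE=H^{t-n,t}(T).$$
By Lemma~\ref{samelson}, this group vanishes unless $n$ is even and nonnegative. The same is then true of $\pi_n(\Fil^tE/\Fil^{t'}E)$ for $t'\geq t$, and these groups form a tower in $t'$ with surjective transition maps. Passing to the limit, we find that $E$ is connective, and that $\pi_\ast E$ has a separated multiplicative filtration with
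$$\gr\pi_\ast E=\Sym(V),\qquad \gr\pi_0E=\Sym(V_1).$$
Write $\sigma(y)\in\Sym(V)$ for the initial form of a nonzero element $y\in\pi_nE$. As $\Sym(V)$ is a domain, initial forms are multiplicative.

Because $E$ is connective, it underlies the limit of $C^\bullet$ in animated rings. The homotopy groups of an animated ring carry divided powers, by a theorem of Cartan (\cite{Car55}, see also \cite{Ric09}). In particular, every $z\in\pi_nE$ with $n>0$ even satisfies $z^p\in p\,\pi_{pn}E$.

Suppose that there is a nonzero $v\in V_m$ with $m\geq3$. Choose $z\in\pi_{m-1}E$ with $\sigma(z)=v$, and write $z^p=p\,y$. The element $z^p$ is nonzero, with initial form $v^p$. So $p$ and $y$ are nonzero, and
$$v^p=\sigma(p)\,\sigma(y).$$
Since $p=0$ in $\gr^0\pi_0E=k$, the initial form $\sigma(p)$ lies in the ideal of $\Sym(V)$ generated by $V_1$. This ideal does not contain $v^p$, a contradiction.
\end{proof}

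\subsection{The descent theorem}

\begin{theorem}[Flat descent of regularity]\label{descent}
Let $(A,\m,k)\to(B,\n,k')$ be a local morphism of local rings of residue characteristic $p$, such that $\Tor_i^A(k,B)=0$ for $i\gg0$. If $B$ is regular, then $A$ is regular.
\end{theorem}

\begin{proof}
Let $X\to k$ be a Tate resolution over $A$, and let $K\to k'$ be the resolution of Lemma~\ref{koszul}. By Lazard's theorem, $K$ is a filtered colimit of Koszul complexes $K_\lambda$ on finite sequences in $\n$. Since $X$ is a complex of free modules in nonnegative degrees, we obtain
$$\colim_\lambda H_\ast(X\otimes_AK_\lambda)\cong H_\ast(X\otimes_Ak')=\Tor^A_\ast(k,k)\otimes_kk'.$$

Let $\alpha\in\Tor^A_\ast(k,k)$ have positive even degree. Then $\alpha\otimes1$ is the image of the class of a cycle $z\in X\otimes_AK_\lambda$ for some $\lambda$. This complex is obtained from $X\otimes_AB$ by adjoining finitely many variables of degree $1$. It is therefore a differential graded $\Gamma$-algebra, and its homology is bounded because that of $X\otimes_AB$ is. So the cycle $\gamma_r(z)$ is a boundary for $r\gg0$. The map $X\otimes_AK_\lambda\to X\otimes_Ak'$ commutes with divided powers, whence $\gamma_r(\alpha)\otimes1=0$ and $\gamma_r(\alpha)=0$. We conclude by Proposition~\ref{criterion}.
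\end{proof}

\begin{theorem}\label{kunz}
Let $A$ be a ring, and $\mathfrak p$ a prime ideal containing $p$, with residue field $\kappa$. Then $A_{\mathfrak p}$ is regular in each of the following cases.
\begin{enumerate}
\item There is a perfectoid $A$-algebra $B$ with $\kappa\otimes_AB\neq0$ and $\Tor_i^A(\kappa,B)=0$ for $i\gg0$.
\item There is a $p$-completely faithfully flat perfectoid $A$-algebra.
\item $A$ is an $\F_p$-algebra with flat Frobenius.
\end{enumerate}
In case $(3)$, the complex $\LL_{A/\F_p}\lt_A\kappa$ is concentrated in degree $0$.
\end{theorem}

\begin{proof}
In case $(1)$, choose a prime ideal $\mathfrak q$ of $B$ above $\mathfrak p$. The ring $B_{\mathfrak q}$ is regular by Example~\ref{examples}\,(2), and Theorem~\ref{descent} applies to $A_{\mathfrak p}\to B_{\mathfrak q}$. In case $(2)$, the complex $\kappa\lt_AB$ is a nonzero module in degree $0$, so $(1)$ applies. In case $(3)$, the perfection $\colim_\phi A$ is faithfully flat over $A$, so $(2)$ applies. The last assertion is Example~\ref{examples}\,(1).
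\end{proof}

\section{A Cartier smooth algebra whose Frobenius is not flat}\label{secexample}

In this section we prove Theorem~\ref{C} (Theorems~\ref{cartier}, \ref{nonflat} and~\ref{mixed}). The computations follow the pattern of almost ring theory \cite{GR03}, with an idempotent ideal of infinite flat dimension.

\subsection{The construction}

\begin{construction}\label{construction}
Choose a prime $\ell\neq p$, and let $\mathcal C=\{0,\dots,\ell\}^{\mathbb N}$ be the Cantor set. A finite word $w$ defines a cylinder $U_w\subset\mathcal C$, which is the disjoint union of the $\ell+1$ cylinders $U_{wi}$. Let $N$ be the additive monoid of locally constant functions $\mathcal C\to\mathbb N$. As $\ell+1\equiv1$ modulo $\ell$, there is a unique homomorphism
$$\deg:N\longrightarrow\Z/\ell$$
which takes the value $1$ on the indicator function of every cylinder. We define $M:=\deg^{-1}(0)$.
\end{construction}

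Let $O$ be a ring. We put $R=O[N]$, and write $x^f$ for the monomial attached to $f\in N$. We abbreviate it to $x^U$ if $f$ is the indicator function of a clopen set $U$, and to $x_w$ if $U=U_w$. The ring $R$ is the increasing union of the polynomial rings $O[x_w:|w|=n]$, with
$$x_w=x_{w0}\,x_{w1}\cdots x_{w\ell}.$$
The degree defines a grading $R=\bigoplus_{j\in\Z/\ell}R_j$, and the ring we are interested in is
$$A:=R_0=O[M].$$
A subscript $j\in\Z/\ell$ always refers to this grading. Let $I\subset R$ be the ideal spanned by the $x^f$ with $f\neq0$, so that $I_j=R_j$ for $j\neq0$. For a nonempty finite subset $Z\subset\mathcal C$, let $I(Z)\subset I$ be the ideal spanned by the $x^f$ such that $f$ is positive at every point of $Z$.

\begin{lemma}\label{ideals}
\begin{enumerate}
\item For every $Z$ and every $j\in\Z/\ell$, the set $Z$ has a basis of clopen neighbourhoods $U_1\supsetneq U_2\supsetneq\cdots$ with $x^{U_n}\in R_j$. For such a sequence,
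$$I(Z)=\bigcup_nx^{U_n}R\qquad\text{and}\qquad I(Z)_j=\bigcup_nx^{U_n}A.$$
\item Choose a total order on $\mathcal C$. The alternating sums of the inclusions define an exact sequence of graded $R$-modules
\begin{equation}\label{resolution}
\cdots\longrightarrow\bigoplus_{|Z|=2}I(Z)\longrightarrow\bigoplus_{|Z|=1}I(Z)\longrightarrow I\longrightarrow0.
\end{equation}
\item Each $I(Z)_j$ is a flat $A$-module, and multiplication induces an equivalence $I_j\lt_AR\simeq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any neighbourhood of $Z$ strictly contains a union of small cylinders around the points of $Z$ and of any prescribed number of further disjoint cylinders. This gives the sequence. A locally constant function which is positive on $Z$ is positive on some $U_n$, which gives the two formulas.

(2) The sequence is a direct sum of sequences indexed by $f\in N$. The summand for $f=0$ is zero. For $f\neq0$, it is the augmented chain complex, with coefficients in $O$, of the full simplex on the nonempty set $\{z\in\mathcal C:f(z)>0\}$. This complex is exact.

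(3) By (1), $I(Z)_j$ is a filtered union of free $A$-modules of rank $1$, and $I(Z)_j\otimes_AR=I(Z)$. So the degree $j$ part of (\ref{resolution}) is a flat resolution of $I_j$, and tensoring it with $R$ gives back the resolution of $I$.
\end{proof}

\subsection{Cartier smoothness}

\begin{proposition}\label{acyclic}
If $\ell$ is invertible in $O$, then $\LL_{R/A}=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{ideals}\,(3), the ring $D:=R\lt_AR$ is discrete, and the morphism of rings
$$D\longrightarrow R[e]/(e^\ell-1),\qquad a\otimes b\longmapsto ab\,e^j\quad(a\in R_j,\ b\in R)$$
identifies it with the subring $R\oplus\bigoplus_{j\neq0}Ie^j$. The multiplication map $D\to R$ is given by $e\mapsto1$. Consider the idempotent $\varepsilon=1-\frac1\ell\sum_je^j$, and put
$$O'=\varepsilon\cdot O[e]/(e^\ell-1),\qquad R'=R\otimes_OO'.$$
The kernel of $D\to R$ is $J=I\otimes_OO'$. As $O'$ is flat over $O$, the sequence (\ref{resolution}) gives a resolution of the $D$-module $J$ by direct sums of the modules $J(Z)=I(Z)\otimes_OO'$.

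Choose $(U_n)$ as in Lemma~\ref{ideals}\,(1), and put $c_n=x^{U_n\setminus U_{n+1}}\in I$. Then $J(Z)$ is the colimit of the sequence $R'\xrightarrow{c_1}R'\xrightarrow{c_2}\cdots$. Multiplication by $c_n$ has the $D$-linear factorisation
$$R'\xrightarrow{\ c_n\ }J\subset D\xrightarrow{\ \varepsilon\ }R'.$$
So $J(Z)$ is also the colimit of a sequence of copies of $D$, whose transition maps are the multiplications by the elements $c_n\varepsilon\in J$. It is therefore flat over $D$, and $J(Z)\otimes_DR=0$. It follows that $J\lt_DR=0$, that is, $R\lt_DR\simeq R$.

Base change for the cotangent complex now gives $\LL_{R/D}=0$. By the transitivity sequence for $R\to D\to R$, the complex $\LL_{D/R}\lt_DR$ vanishes. By base change again, this complex is $\LL_{R/A}$.
\end{proof}

\begin{theorem}\label{cartier}
Assume that $\ell$ is invertible in $O$.
\begin{enumerate}
\item The complex $\LL_{A/O}$ is a flat $A$-module in degree $0$.
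\item If $O$ is an $\F_p$-algebra, then the inverse Cartier map $\Omega^i_{A/O}\otimes_{O,\phi}O\to H^i(\Omega^\bullet_{A/O})$ is bijective for all $i\geq0$.
\end{enumerate}
In particular, $\F_p[M]$ is Cartier smooth. It is also a normal domain.
\end{theorem}

\begin{proof}
(1) The ring $R$ is a filtered union of polynomial rings over $O$. Proposition~\ref{acyclic} thus gives $\LL_{A/O}\lt_AR\simeq\Omega^1_{R/O}$. Since $A$ is a direct summand of $R$, the complex $\LL_{A/O}$ is in degree $0$. Taking exterior powers, and then the parts of degree $0\in\Z/\ell$, we obtain
\begin{equation}\label{forms}
\Omega^i_{A/O}=(\Omega^i_{R/O})_0\qquad\text{for all }i\geq0.
\end{equation}
In particular,
$$\Omega^1_{A/O}=\colim_n\bigoplus_{|w|=n}R_{-1}\,dx_w,\qquad dx_w\longmapsto\sum_{i=0}^\ell\frac{x_w}{x_{wi}}\,dx_{wi}.$$
The monomial $x_w/x_{wi}$ is a product of $\ell$ variables of degree $1$. Multiplying first by one of them, we see that the corresponding map $R_{-1}\to R_{-1}$ factors through $R_0=A$. So each transition map factors through a free $A$-module, and the colimit is flat.

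(2) The inverse Cartier map is bijective for polynomial rings, hence for $R$. It sends the part of degree $j$ to the part of degree $pj$. As multiplication by $p$ is a permutation of $\Z/\ell$, it is bijective on the parts of degree $0$. Now apply (\ref{forms}).

For $O=\F_p$, the ring $R$ is a normal domain and $A=R\cap\operatorname{Frac}(A)$. So $A$ is a normal domain.
\end{proof}

\subsection{The Frobenius in characteristic $p$}

For $n\geq2$, choose pairwise disjoint nonempty clopen subsets of $\mathcal C$ whose monomials $y_1,\dots,y_n$ lie in $A$. For $m\gg0$, these are monomials in disjoint sets of variables of $O[x_w:|w|=m]$. They thus form a regular sequence on $R$ and on each summand $R_j$, and so do their $p$-th powers. Put
$$Q_n:=R_1/(y_1,\dots,y_n)R_1.$$
This $A$-module is free over $O$, and its formation commutes with change of $O$.

In the rest of this subsection, $O=\F_p$. Let $P\subset R_p$ be the $A$-submodule spanned by the monomials $x^g$ of degree $p\in\Z/\ell$ such that $g$ takes some value $\geq p$, and put
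$$W:=R_p/P.$$
The module $W$ is nonzero, since the indicator function of a union of $p$ disjoint cylinders has degree $p$ and only takes values $<p$.

\begin{theorem}\label{nonflat}
For every $n\geq2$, there is an isomorphism of $A$-modules $H_{n-1}(L\phi^\ast Q_n)\cong W$. In particular, the Frobenius of $A=\F_p[M]$ has infinite flat dimension.
\end{theorem}

\begin{proof}
We first compute $L\phi^\ast R_1$, using the flat resolution of $R_1=I_1$ given by the degree $1$ part of (\ref{resolution}). Choose $(U_n)$ as in Lemma~\ref{ideals}\,(1), for $j=1$. The map $y\otimes a\mapsto y^pa$ identifies $I(Z)_1\otimes_{A,\phi}A$ with
$$\bigcup_n(x^{U_n})^pA\subset R_p.$$
This is the span of the monomials $x^g$ of degree $p$ such that $g\geq p$ on $Z$. So the summand indexed by $g$ in the pullback of the resolution is the chain complex of the full simplex on $\{z\in\mathcal C:g(z)\geq p\}$. It is zero if this set is empty, and a resolution of $\F_p$ otherwise. Hence $L\phi^\ast R_1\simeq P$.

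The module $Q_n$ is resolved by the Koszul complex of $y_1,\dots,y_n$ on $R_1$. So $L\phi^\ast Q_n$ is the Koszul complex of $y_1^p,\dots,y_n^p$ on $P$. This sequence is regular on $R_p$ and acts by zero on $W$. The long exact sequence of Koszul homology for $0\to P\to R_p\to W\to0$ then gives
$$H_{n-1}(y_1^p,\dots,y_n^p;P)\cong H_n(y_1^p,\dots,y_n^p;W)=W.\qedhere$$
\end{proof}

\begin{remark}
Flatness of Frobenius is preserved by filtered colimits. So $\F_p[M]$ is not a filtered colimit of smooth algebras over perfect rings, or over valuation rings. There is thus no analogue of Popescu's theorem of this form for Cartier smooth algebras.
\end{remark}

\subsection{The example over a $p$-torsionfree base}

\begin{theorem}\label{mixed}
Let $O$ be $\Z_p$ or a nonzero $p$-torsionfree perfectoid ring. Then $O[M]$ is $F$-smooth, and has no $p$-completely faithfully flat perfectoid algebra.
\end{theorem}

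\begin{proof}
The ring $O[M]$ is free over $O$. By Theorem~\ref{cartier}, the morphism $O/p\to(O/p)[M]$ has flat cotangent complex and satisfies the Cartier isomorphism. In other words, $O\to O[M]$ is $p$-Cartier smooth in the sense of \cite[Definition~2.5]{Bou22}. A $p$-Cartier smooth $\Z_p$-algebra is $F$-smooth by \cite[Corollary~4.17]{BM22}. A $p$-quasisyntomic ring which is $p$-Cartier smooth over a perfectoid ring is $F$-smooth by \cite[Theorem~2.19]{Bou22}. This applies to $O[M]$, which is $p$-quasisyntomic because $O$ is and $\LL_{O[M]/O}$ is flat.

Suppose that $B$ is a $p$-completely faithfully flat perfectoid $O[M]$-algebra. Write $A=\F_p[M]$ and $\widetilde A=\Z[M]$. Then $B$ is $p$-torsionfree and $B/p$ is faithfully flat over $A$. By \cite[Lemmas~3.9 and~3.10]{BMS18}, there is an element $\varpi\in B$ such that $\varpi^p$ is a unit multiple of $p$ and the Frobenius induces an isomorphism $B/\varpi\cong\phi_\ast(B/p)$. In particular $\varpi$ is a nonzerodivisor.

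Let $Q$ be the module $Q_2$ over $A$, and $\widetilde Q$ the module $Q_2$ over $\widetilde A$. The complex $Q\lt_{\widetilde A}B\simeq Q\lt_AB/p$ is in degree $0$. So $Q\lt_{\widetilde A}B/\varpi$ is in degrees $0$ and $1$. On the other hand, $Q$ is the cone of multiplication by $p$ on $\widetilde Q$, and $\widetilde Q\lt_{\widetilde A}A\simeq Q$. Thus $Q\lt_{\widetilde A}A\simeq Q\oplus Q[1]$, and
$$Q\lt_{\widetilde A}B/\varpi\simeq Y\oplus Y[1],\qquad\text{where }Y:=Q\lt_AB/\varpi.$$
It follows that $Y$ is in degree $0$. But the Frobenius identifies $Y$ with $(L\phi^\ast Q)\lt_AB/p$. By Theorem~\ref{nonflat}, we get $H_1(Y)\cong W\otimes_AB/p$, which is nonzero by faithful flatness. This is a contradiction.
\end{proof}

\end{document}
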